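\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Fi}{\mathbf F}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\setlist[enumerate]{label=\arabic*)}

\title{\normalsize\textbf{A SELF-ORGANIZED CRITICAL FOREST FIRE\\ AND THE GAUSSIAN FREE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

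\begin{document}
\maketitle

\begin{abstract}
We introduce a nearest-neighbour forest-fire dynamics and prove that it is self-organized critical on $\Z^d$ for every $d\geq3$. Trees age, neighbouring trees become linked, lightning burns whole clusters, and a burnt site stays vacant for as long as its last tree had lived. On any finite graph the stationary state is a massive Gaussian free field with its cable-system percolation. On tori, time averages approach this state uniformly in the volume, and the state becomes critical as the lightning rate vanishes. The sizes of fires then follow power laws with explicit exponents, which are not mean-field for $d=3,4,5$. We also construct, on every transient transitive graph, a stationary process without lightning in which a cluster burns exactly when it becomes infinite. Finally, we show that the capacity of the cluster of a tree evolves as an explosive $\frac12$-stable branching process. The capacity law of Drewitz, Pr\'evost and Rodriguez is the occupation measure of that process.
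\end{abstract}

\section{Introduction}

This article concerns the positive clusters of the Gaussian free field on the cable system of a weighted graph. Lupu \cite{Lu} showed that on $\Z^d$ they form a critical percolation model. Drewitz, Pr\'evost and Rodriguez \cite{DPR} extended this to a very large class of graphs, and found the law of the capacity of a cluster. Our main result, Theorem~\ref{T:main}, is that this critical state is also selected by a dynamics. It is the equilibrium of a forest fire in the limit of rare lightning.

Forest fires were proposed by Drossel and Schwabl \cite{DS} as an example of self-organized criticality. Growth pushes a forest towards percolation and fires remove its largest clusters, so one expects the system to settle at a critical point without any tuning. This raises two questions. Does the stationary state become critical, with power laws for the fires, when lightning becomes rare? And is there a limiting process, as considered by van den Berg and Brouwer \cite{BB}, in which infinite clusters burn at once and finite ones never do? We answer both in the affirmative, in all dimensions $d\geq3$, for the model below.

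\medskip
Let $\G=(V,\lambda,\kappa)$ be a connected, locally finite graph with edge set $E$, weights $\lambda_e>0$ and killing rates $\kappa_x\in[0,\infty)$. A \emph{state} is a pair $\eta=(\phi,\omega)\in\R^V\times\{0,1\}^E$ such that $\phi>0$ at both ends of every \emph{open} edge ($\omega_e=1$). If the \emph{height} $\phi_x$ is positive, then $x$ carries a tree of age $\phi_x$, and its \emph{cluster} $C_x$ is its component in $\omega$. Otherwise $x$ is vacant and $C_x=\varnothing$. For finite $\G$, the \emph{forest fire} is the Markov process with the following rules.
\begin{itemize}
\item \emph{Growth.} Every height increases at unit speed.
\item \emph{Linking.} A closed edge $e=\{x,y\}$ opens at rate $r_e(\phi)=2\lambda_e(\phi_x+\phi_y)1_{\{\phi_x>0,\phi_y>0\}}$.
\item \emph{Fires.} Lightning strikes $x$ at rate $\kappa_x\phi_x^+$. The cluster $C_x$ then \emph{burns}: its edges close and its heights change sign.
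\end{itemize}
Suppose that the chain with jump rates $\lambda$ and killing rates $\kappa$ is transient, and let $g$ be its Green function. We write $\pi_\G$ for the law under which
\begin{equation}\label{pi}
\begin{gathered}
\text{$\phi$ is centered Gaussian with covariance $g$ and, given $\phi$, the edges are}\\
\text{open independently with probabilities }p_e(\phi)=1-\exp(-2\lambda_e\phi_x^+\phi_y^+).
\end{gathered}
\end{equation}
Its clusters are the traces on $V$ of the positive clusters of the free field on the cable system.

On $\Z^d$ and on the torus $\T_L=(\Z/L\Z)^d$ we take $\lambda$ and $\kappa$ constant, and denote \eqref{pi} by $\pi_\kappa$ and $\pi_{L,\kappa}$. For $d\geq3$ the law $\pi_0$ is critical: its clusters are finite, and adding any positive constant to $\phi$ in \eqref{pi} creates an infinite one \cite{Lu,DPR}. Under $\pi_{L,\kappa}$, the proportion of fires that belong to a family $A$ of sets, when seen from their ignition point, is
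\begin{equation}\label{firelaw}
\Fi_{L,\kappa}(A)=\pi_{L,\kappa}[\phi_0^+;C_0\in A]\big/\pi_{L,\kappa}[\phi_0^+].
\end{equation}
Convergence of laws on states is meant in the local weak sense unless stated otherwise.

\begin{The}\label{T:main}
Let $d\geq3$ and $\lambda>0$.
\begin{enumerate}
\item For $\kappa>0$, the forest fire on $\T_L$ converges to $\pi_{L,\kappa}$ from every state. Suppose that it starts with no open edge and with i.i.d.\ heights of bounded density and finite variance, and let $\bar\mu_{L,T,\kappa}$ be its law at a uniform time in $[0,T]$. Then, with no relation imposed between $L$ and $T$,
\[
\lim_{\kappa\downarrow0}\ \lim_{L,T\to\infty}\bar\mu_{L,T,\kappa}=\pi_0 .
\]
\item The limit $\Fi=\lim_{\kappa\downarrow0}\lim_{L\to\infty}\Fi_{L,\kappa}$ is a probability measure on finite sets. With $\alpha=\min\{\frac{d-2}2,2\}$,
\[
\Fi(\diam\,C\geq R)=R^{-\alpha+o(1)},\qquad \Fi(|C|\geq n)=n^{-\frac{\alpha}{\alpha+2}+o(1)} .
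\]
\item Along suitable sequences $\kappa_n\downarrow0$, $L_n\to\infty$, the stationary forest fires converge to a process on $\Z^d$ with law $\pi_0$ at each time. It follows the growth and linking rules, and a site burns at time $t$ if and only if its cluster at time $t-$ is infinite.
\item In this process, the cable capacity of the cluster of a tree is a continuous-state branching process with mechanism $u\mapsto-\sqrt{2u}$, which explodes when the tree burns (see Theorem~\ref{T:csbp} for the precise meaning).
\end{enumerate}
\end{The}

We single out the three-dimensional case.

\begin{Cor}[Self-organized criticality on $\Z^3$]
For every $\lambda>0$, the stationary forest fire on $\Z^3$ becomes critical as $\kappa\downarrow0$. In the limit, a proportion $n^{-1/5+o(1)}$ of the fires burn at least $n$ trees, and a proportion $R^{-1/2+o(1)}$ have diameter at least $R$.
\end{Cor}

Earlier rigorous work deals with forest fires whose regrowth is memoryless. The closest results are the following.
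\begin{itemize}
\item On the complete graph, R\'ath and T\'oth \cite{RT} proved self-organized criticality. Crane, Freeman and T\'oth \cite{CFT} showed that a tagged cluster then grows as an explosive branching process.
\item On the binary tree, Aldous \cite{Al} constructed frozen percolation, in which infinite clusters stop growing.
\item On $\Z$, the limit of rare lightning is described in \cite{BF}.
\item On planar lattices, the process started from the empty forest in which infinite clusters burn at once does not exist \cite{BB,KMS}. In high dimensions the planar obstruction disappears \cite{ADKS}, but no process is constructed there.
\end{itemize}
We know of no published proof of self-organized criticality for a forest fire on $\Z^d$ with $d\geq2$.

Let us describe the proofs. Stationarity rests on the reflection symmetry of sign clusters \cite{Lu,LW1}, which also underlies cluster algorithms for random surfaces \cite{EHMPS}. Using jumps to compensate a deterministic drift is the principle of event-chain and zig-zag samplers \cite{MKK,BFR}. Convergence uniformly in the volume is proved by an entropy method in the spirit of \cite{Ho}. The heights receive no noise of their own, so the usual dissipation terms do not suffice. We show instead that a positive density of small blocks forget their initial state entirely in a bounded time. Part~2) then follows from the static exponents of \cite{CD1,CD2,DPR2}, which we quote. Parts~3) and~4) use the two main results of \cite{DPR}. Boundedness of the sign clusters forces infinite clusters to burn instantly, and the signed isomorphism theorem turns into the Markov property of the capacity.

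We should say what is not proved. The rule that a site stays vacant for as long as its tree lived is essential to our method, and we obtain nothing for the memoryless rule of \cite{DS}. Nor do we settle the main static problem left by \cite{DPR}, the continuity of the phase transition for the \emph{discrete} free field, whose Bernoulli counterpart has recently been solved (see \cite{WY} and its references).

\medskip
Section~\ref{s:prel} constructs the dynamics and lists the results that we quote. Section~\ref{s:main} states four theorems, mostly on general graphs, and derives Theorem~\ref{T:main} from them. Section~\ref{s:prep} contains the reflection identity and the entropy estimate. The four theorems are proved in Sections~\ref{s:pf1} and~\ref{s:pf2}.

\section{Preliminaries and known results}\label{s:prel}

\subsection{Two constructions of the dynamics}\label{s:constr}
Let $\G$ be finite. Since $|\phi_x(t)|\leq|\phi_x(0)|+t$, all rates are bounded on bounded time intervals, and the process does not explode. We take it right-continuous and write $P_t$ for its semigroup. A \emph{birth} at $x$ is a time at which $\phi_x=0$. If $x$ burns at time $t$ at age $a$, then the adjacent births are $t-a$ and $t+a$. Thus fires are the midpoints of consecutive births.

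In the \emph{clock construction}, each edge has an independent Poisson process $N_e$ of unit intensity on $\R\times(0,\infty)$, and
\begin{equation}\label{clock}
\text{a closed edge $e$ opens at time $s$ if $N_e$ has a point $(s,u)$ with $u<r_e(\phi(s-))$.}
\end{equation}

The integral of $r_e$ since the last fire at an endpoint of $e=\{x,y\}$ equals $2\lambda_e\phi_x^+\phi_y^+$. This leads to the \emph{threshold construction}. Each edge has a threshold $\xi_e$, which is replaced by an independent standard exponential variable whenever $x$ or $y$ burns, and
\begin{equation}\label{thr}
\omega_e=1\{2\lambda_e\phi_x^+\phi_y^+\geq\xi_e\}.
\end{equation}
Suppose that the initial thresholds are i.i.d.\ standard exponential and independent of $\phi(0)$. By lack of memory, $(\phi,\omega)$ is then the forest fire whose edges are initially open independently with probabilities $p_e(\phi(0))$.

\subsection{The free field on the cable system}
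Let $\G$ be transient. We use the cable system $\widetilde\G$ and its capacity as defined in \cite[Section~2]{DPR}. Each edge $e$ is replaced by an interval $I_e$, and $\phi$ extends to a continuous Gaussian field $\widetilde\phi$ by conditionally independent Brownian bridges. For $s\geq0$,
\begin{equation}\label{bridge}
\P\big(\min\nolimits_{\overline{I_e}}\widetilde\phi>s\,\big|\,\phi\big)=p_e(\phi-s).
\end{equation}
Given $|\widetilde\phi|$, the signs of the components of $\{\widetilde\phi\neq0\}$ are independent and uniform \cite[Lemma~3.2]{Lu}. Hence, for bounded $f$ vanishing on $(-\infty,0]$,
\begin{equation}\label{signs}
\pi_\G\big[f(\phi_x)\phi_y;\,y\in C_x\big]=\pi_\G[f(\phi_x)\phi_y]=\frac{g(x,y)}{g(x,x)}\,\pi_\G[\phi_xf(\phi_x)].
\end{equation}

Following \cite{DPR}, we say that (Sign) holds if all components of $\{\widetilde\phi\geq0\}$ are a.s.\ bounded. This is trivial for finite graphs, and it holds for all transient transitive graphs \cite[Theorem~1.1 and Lemma~3.4]{DPR}.

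Fix $x\in V$. For continuous $\psi:\widetilde\G\to\R$ and $s\geq0$, let $\ell_s\psi$ equal $\psi-s$ on the component of $x$ in $\{\psi>s\}$, and $0$ elsewhere. Then $\ell_s\ell_a=\ell_{s+a}$. Put $\chi=\ell_0\widetilde\phi$, and write $\cp(\psi)$ for the capacity of the support of $\psi$.

Under (Sign), the isomorphism in \cite[Theorem~1.1]{DPR} implies the following for each $a>0$. The negative part of $\widetilde\phi+a$ has the law of the negative part of $\widetilde\phi$, after one erases the components hit by an independent interlacement of level $a^2/2$. That interlacement avoids a set $K$ with probability $\exp(-\frac{a^2}2\cp(\overline K))$. Exchanging signs, we get
\begin{equation}\label{isom}
\E[G(\ell_a\chi)]=\E\big[G(\chi)e^{-a^2\cp(\chi)/2}\big]\quad\text{for all bounded measurable $G$ with }G(0)=0 .
\end{equation}

\subsection{Critical exponents}
For $d\geq3$ and $\alpha$ as in Theorem~\ref{T:main},
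\begin{equation}\label{exponents}
\pi_0(\diam\,C_0\geq R)=R^{-\alpha+o(1)},\qquad\pi_0(|C_0|\geq n)=n^{-\frac\alpha{\alpha+2}+o(1)} .
\end{equation}
The first estimate is proved in \cite{CD2} for $d\leq6$ and in \cite{CD1} for $d>6$. The second is proved in \cite{DPR2} for $d<6$. For $d\geq6$, its lower bound follows from the tail $r^{-1/2}$ of the capacity \cite{DPR}, since $\cp(\chi)\leq c|C_0|$. Its upper bound follows from $\pi_0(|C_0|\geq n)\leq\pi_0(\diam\,C_0\geq R)+cR^2/n$ with $R=n^{1/4}$, where we use $\pi_0(y\in C_0)\leq cg(0,y)$ from \cite{Lu}.

\subsection{Relative entropy}
We use the standard properties of the relative entropy $H(\mu|\pi)$. It satisfies the chain rule, it decreases under Markov kernels, and it is superadditive when $\pi$ is a product measure. Moreover,
\begin{equation}\label{ent}
\mu[X]\leq H(\mu|\pi)+\log\pi[e^X],\qquad(\mu[F]-\pi[F])^2\leq2H(\mu|\pi)\quad\text{if }|F|\leq1 .
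\end{equation}

\section{Main results}\label{s:main}

We begin with the stationary state. Let $m_e$ be the time for which the edge $e$ has been open, with $m_e=0$ if it is closed.

\begin{The}\label{T:stat}
Let $\G$ be finite with $\kappa\not\equiv0$. Then $\pi_\G$ is stationary for the forest fire. In the stationary process indexed by $\R$, at any fixed time,
\begin{equation}\label{ages}
(\phi,(m_e)_{e\in E})\text{ has the law of }\big(\widetilde\phi|_V,((\min\nolimits_{\overline{I_e}}\widetilde\phi)^+)_{e\in E}\big).
\end{equation}
Fires that start at $y$ and burn $x$ at an age in $da$ occur at rate
\begin{equation}\label{rate}
\frac{1}{\sqrt{2\pi g(x,x)}}\cdot\kappa_yg(x,y)\cdot\frac a{g(x,x)}e^{-a^2/(2g(x,x))}\,da,\qquad a>0 .
\end{equation}
\end{The}

The second factor in \eqref{rate} is the probability that the random walk from $x$ is killed at $y$, and the third is a probability density. So the first factor is the rate at which $x$ burns, and the origin of the fire is independent of the age of the tree.

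Next we show that the system finds this state by itself.

\begin{The}\label{T:conv}
\begin{enumerate}
\item If $\G$ is finite and $\kappa_x>0$ for all $x$, then $P_t(\eta,\cdot)\to\pi_\G$ in total variation for every state $\eta$.
\item Fix $d\geq1$ and $\lambda,\kappa,h_0>0$. For each $L$, let $\mu_L$ be a translation-invariant law on states of $\T_L$ with $H(\mu_L|\pi_{L,\kappa})\leq h_0L^d$. Then $\frac1T\int_0^T\mu_LP_t\,dt\to\pi_\kappa$ as $\min\{L,T\}\to\infty$.
\end{enumerate}
\end{The}

Now let $\G$ be transient with $\kappa\equiv0$. We say that finite transient graphs $\G_n$ \emph{approximate} $\G$ if each ball of $\G$, with its edge weights, is a ball of $\G_n$ for large $n$, and if $\kappa^n\to0$ and $g_n\to g$ pointwise. One can always take an exhaustion $(V_n)$ with $\kappa_x^n=\sum_{y\notin V_n}\lambda_{\{x,y\}}$, so that fires start at the boundary.

\begin{The}\label{T:inf}
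Let $\G$ be transient with $\kappa\equiv0$, assume \textup{(Sign)}, and let $\G_n$ approximate $\G$. Along a subsequence, the stationary forest fires on $\G_n$ converge in finite-dimensional distributions to a stationary process $(\phi(t),\omega(t))_{t\in\R}$. It satisfies \eqref{ages}, and so has law $\pi_\G$ at each time. It can be defined together with clocks $(N_e)$ in such a way that the following hold.
\begin{enumerate}
\item For each $t$, the clocks after time $t$ are independent of the process and the clocks up to time $t$.
\item A.s., each $\phi_x$ increases at unit speed, except at a locally finite set of times at which $x$ burns. At these times $\phi_x(t)=-\phi_x(t-)<0$. Edges open according to \eqref{clock} and close when an endpoint burns.
\item A.s., for all $x$ and $t$, the site $x$ burns at time $t$ if and only if its cluster in $\omega(t-)$ is infinite. All clusters of $\omega(t)$ are finite, for all $t$.
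\end{enumerate}
\end{The}

Our last result describes how a cluster becomes infinite. Consider the stationary process of Theorem~\ref{T:stat} or~\ref{T:inf} and fix $x\in V$. By \eqref{ages}, we can couple the process with a field $\widetilde\phi$ that gives the heights and edge ages at time $0$. The cluster of a tree only grows until that tree burns. So for $0\leq s<\phi_x(0)$, the cluster of $x$ at time $-s$ is a.s.\ its component in $\{e:m_e>s\}$. This is the vertex set of the support of $\ell_s\widetilde\phi$. We therefore call $Y_s=\cp(\ell_s\widetilde\phi)$ the \emph{cable capacity of the cluster at time $-s$}.

Let $Z$ be the continuous-state branching process with mechanism $-\sqrt{2u}$ started from $1/g(x,x)$. This is the Markov process on $(0,\infty]$ with
\begin{equation}\label{csbp}
\E\big[e^{-a^2Z_{t+s}/2}\,\big|\,Z_t\big]=e^{-(a+s)^2Z_t/2},\qquad a>0,\ s,t\geq0 .
\end{equation}
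It reaches $\infty$ at an a.s.\ finite time $\tau$.

\begin{The}\label{T:csbp}
For $0=s_0<s_1<\dots<s_k$ and bounded measurable $F$,
\begin{equation}\label{life}
\E\big[F(\phi_x(0),(Y_{s_i})_{i\leq k});\,\phi_x(0)>s_k\big]=\frac1{\sqrt{2\pi g(x,x)}}\int_{s_k}^\infty\E\big[F(t,(Z_{t-s_i})_{i\leq k});\,\tau>t\big]\,dt .
\end{equation}
\end{The}

In words, trees are born at $x$ at rate $(2\pi g(x,x))^{-1/2}$, the capacity of their cluster evolves as $Z$, and they burn when $Z$ explodes.

\begin{Rk}
\begin{enumerate}
\item For $k=0$, \eqref{life} gives $\E[e^{-uY_0};\phi_x>0]=\P(\phi_x\geq\sqrt{2u})$, which is the identity $(\mathrm{Law}_0)$ of \cite{DPR}. The static law of $(Y_s)$ can also be obtained from the exploration martingale of \cite{LW2}. What is new is that it describes an evolution in time. The mean-field picture of \cite{CFT} thus holds on every graph, with capacity in the place of volume.
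\item By \eqref{signs}, the mean of $|C|$ under $\Fi_{L,\kappa}$ is exactly $1/(\kappa g(0,0))$. By \eqref{rate}, the mean square distance from a burning tree to the ignition point tends to $2d\lambda/\kappa$ as $L\to\infty$.
\end{enumerate}
\end{Rk}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The Green function of $\T_L$ converges to that of $\Z^d$ as $L\to\infty$ for fixed $\kappa>0$. The latter increases to the massless one as $\kappa\downarrow0$. So $\pi_{L,\kappa}\to\pi_\kappa\to\pi_0$ in total variation on finite sets, and 1) follows from Theorem~\ref{T:conv} once we check its entropy assumption. Let $b$ bound the density of the initial heights. The Gaussian normalizing constant is at most $(2\pi/\kappa)^{L^d/2}$. Hence the logarithm of the density of the initial law with respect to $\pi_{L,\kappa}$ is at most $L^d\log(b\sqrt{2\pi/\kappa})+c\sum_x\phi_x^2$, whose mean is $O(L^d)$.

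For the same reason, $\Fi$ is given by \eqref{firelaw} with $\pi_0$ in place of $\pi_{L,\kappa}$. It is carried by finite sets because of (Sign). Let $A$ be one of the events in \eqref{exponents}. Since $g\geq0$, the probability $\pi_0(A\,|\,\phi_0)$ increases with $\phi_0$, so $\Fi(A)\geq\pi_0(A)$. Conversely, $\pi_0[\phi_0^+;A]\leq M\pi_0(A)+\pi_0[\phi_0;\phi_0>M]$. Taking $M=\log R$ or $M=\log n$ gives 2).

Finally, the tori with $\kappa_n\downarrow0$ approximate $\Z^d$ if $L_n$ grows fast enough. So 3) and 4) follow from Theorems~\ref{T:inf} and~\ref{T:csbp}.
\end{proof}

\section{Preparatory results}\label{s:prep}

All graphs in this section are finite. The density of the free field is
\[
\rho(\phi)\propto\exp\Big(-\frac12\sum_{e=\{x,y\}}\lambda_e(\phi_x-\phi_y)^2-\frac12\sum_x\kappa_x\phi_x^2\Big).
\]
For nonempty $C\subset V$, let $\phi^C$ be $\phi$ with its signs changed on $C$. Let $q_C(\phi)$ be the probability under \eqref{pi}, given $\phi$, that $C$ is a cluster. It vanishes unless $\phi>0$ on $C$.

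\begin{Lem}[Reflection]\label{L:refl}
If $\phi<0$ on $C$, then $\rho(\phi^C)q_C(\phi^C)=\rho(\phi)q_C(-\phi)$.
\end{Lem}

\begin{proof}
The function $q_C$ is the probability that the open edges inside $C$ connect $C$, times the probability that all edges leaving $C$ are closed. The fields $\phi^C$ and $-\phi$ agree on $C$. So the two sides can differ only through the factors of edges $e=\{x,y\}$ with $x\in C$ and $y\notin C$. With $b=|\phi_x|$, these factors are
\[
e^{-\lambda_e(b-\phi_y)^2/2-2\lambda_eb\phi_y^+}\quad\text{and}\quad e^{-\lambda_e(b+\phi_y)^2/2-2\lambda_eb\phi_y^-},
\]
respectively. Both equal $e^{-\lambda_e(b+|\phi_y|)^2/2}$.
\end{proof}

\begin{Lem}[Loss of memory]\label{L:doeb}
Let $\G$ be finite, possibly disconnected, with $\kappa_x>0$ for all $x$. Let $M>0$ and $t_0=3M+6$. Let $\nu$ be the law of i.i.d.\ uniform heights in $[-1,0]$ with all edges closed. There is $\eps>0$ such that $P_{t_0}(\eta,\cdot)\geq\eps\nu$ whenever $\max_x|\phi_x|\leq M$.
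\end{Lem}

\begin{proof}
We impose a sequence of events whose conditional probabilities are bounded below uniformly in $\eta$. First, no clock $N_e$ has a point in $[0,t_0]\times(0,4\lambda_e(M+t_0)]$, so that no edge opens. Second, there is no lightning before time $M+1$. At that time all heights lie in $[1,2M+1]$. Third, each cluster is struck during $[M+1,M+2]$. At time $M+2$ all edges are then closed and all heights lie in $[-2M-2,0]$.

During the remaining time $t_1=2M+4$ the sites evolve independently. Consider a site $x$ that starts this period at height $-b$. The age $a$ at which it is next struck has density $\kappa_xae^{-\kappa_xa^2/2}$. If $2a\in[t_1-b,t_1-b+1]$, this is its only fire in the period, and its final height is $t_1-b-2a\in[-1,0]$. All such $a$ lie in $[1,M+3]$, where the density is bounded below.
\end{proof}

We now turn to the torus, with $\kappa>0$ fixed, and write $\pi=\pi_{L,\kappa}$. The density of $\pi$ is proportional to $\prod_xe^{-\kappa\phi_x^2/2}\prod_ew_e$, where
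\[
w_e=e^{-\lambda(\phi_x-\phi_y)^2/2}\,p_e(\phi)^{\omega_e}(1-p_e(\phi))^{1-\omega_e},\qquad e=\{x,y\}.
\]
Fix a finite set $D\subset\Z^d$ and $M>0$. Let $\overline D$ consist of $D$ and its neighbours, and let $\eta_D$ consist of the heights in $D$ and the edges with both ends in $D$. Define
\[
B=\{\text{all edges between $D$ and $D^c$ are closed, and $|\phi|\leq M$ on $\overline D$}\}.
\]
Let $R=R_{D,M}$ be the Markov kernel which does nothing outside $B$, and on $B$ resamples $\eta_D$ with density proportional to
\begin{equation}\label{gamma}
\prod_{x\in D}e^{-\kappa\phi_x^2/2}1_{\{|\phi_x|\leq M\}}\prod_{e:\,e\cap D\neq\varnothing}w_e .
\end{equation}
This is the law of $\eta_D$ under $\pi$, given $B$ and all other coordinates. The kernel $R$ makes sense on $\Z^d$ and on all large tori. The next proof uses the stationarity of $\pi$, which is derived in Section~\ref{s:pf1} from Lemma~\ref{L:refl} alone.

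\begin{Prop}[Entropy dissipation]\label{P:ent}
Let $F$ be a local function with $|F|\leq1$, and let $t_0=3M+6$. There is $c>0$ such that, for all large $L$ and all translation-invariant $\mu$ with $H(\mu|\pi)<\infty$,
\[
H(\mu|\pi)-H(\mu P_{t_0}|\pi)\geq cL^d\,\mu[RF-F]^2 .
\]
\end{Prop}

\begin{proof}
Take a box containing $\overline D$ and the coordinates on which $F$ depends. Choose $S\subset\T_L$ with $|S|\geq c'L^d$ such that the translates of this box by $z\in S$ are disjoint. A subscript $z$ denotes translation by $z$.

We first construct $\eta(t_0)$ from $\eta=\eta(0)$ in a special way. Let $Q_z$ be the event that the clocks of the edges between $D_z$ and its complement have no point in $[0,t_0]\times(0,4\lambda(M+t_0)]$. If $Q_z$ occurs and $\eta\in B_z$, then these edges stay closed up to time $t_0$. In that case the block $D_z$ evolves as an independent forest fire on the induced graph, and has no effect on the other sites. By Lemma~\ref{L:doeb}, its kernel can be written $\eps\nu+(1-\eps)P'$. We toss an independent coin with success probability $\eps$. We draw the final state of the block from $\nu$ in case of success, and from $P'$ otherwise.

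Let $\sigma_z$ be the indicator that $Q_z$ occurs and the coin at $z$ succeeds. The $\sigma_z$ are independent of $\eta$, and their mean $\eps'>0$ does not depend on $L$. Let $\Pi_\sigma\eta$ be obtained from $\eta$ by replacing $\eta_{D_z}$ with a blank symbol for every $z$ such that $\sigma_z=1$ and $\eta\in B_z$. By construction, $\eta(t_0)$ is a function of $\Pi_\sigma\eta$ and of randomness that includes $\sigma$ and is independent of $\eta$. Since $\pi P_{t_0}=\pi$, it follows that
\begin{equation}\label{dp}
H(\mu P_{t_0}|\pi)\leq\E\big[H(\mu\circ\Pi_\sigma^{-1}\,|\,\pi\circ\Pi_\sigma^{-1})\big],
\end{equation}
where the expectation is over $\sigma$.

Now fix $\sigma$. Under $\pi$, given $\Pi_\sigma\eta$, the blank blocks are independent, with the laws $\gamma_z$ given by the translates of \eqref{gamma}. The chain rule and superadditivity give
\begin{align*}
H(\mu|\pi)-H(\mu\circ\Pi_\sigma^{-1}|\pi\circ\Pi_\sigma^{-1})
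&\geq\sum_{z\in S}\sigma_z\,\mu\Big[1_{B_z}H\big(\mu(\eta_{D_z}\in\cdot\,|\,\Pi_\sigma\eta)\,\big|\,\gamma_z\big)\Big]\\
&\geq\frac12\sum_{z\in S}\sigma_z\,\mu[R_zF_z-F_z]^2 .
\end{align*}
The second line uses \eqref{ent}, Jensen's inequality, and the fact that $F_z$ depends on no block other than $D_z$. Average over $\sigma$, and use \eqref{dp} and translation invariance. This proves the claim with $c=c'\eps'/2$.
\end{proof}

\section{Proofs of Theorems \ref{T:stat} and \ref{T:conv}}\label{s:pf1}

\begin{proof}[Proof of Theorem~\ref{T:stat}]
We use the threshold construction. Densities are taken with respect to Lebesgue measure for $\phi$ and the product exponential law for $\xi$. Let $\widehat\pi$ be the law of $(\phi,\xi)$ with density $\rho(\phi)$. Its image under \eqref{thr} is $\pi_\G$.

The only jumps of $(\phi,\xi)$ are fires, and their total rate is $k(\phi)=\sum_x\kappa_x\phi_x^+$. Let $J$ be the kernel of jump rates. The event that $C$ is a cluster involves only the thresholds of edges meeting $C$, and these are exactly the ones redrawn when $C$ burns. Therefore $\widehat\pi J$ has a density that does not depend on $\xi$, namely
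\[
j(\phi)=\sum_{C\subset\{\phi<0\}}\Big(\sum_{x\in C}\kappa_x|\phi_x|\Big)\rho(\phi^C)q_C(\phi^C)
=\rho(\phi)\sum_x\kappa_x\phi_x^-\sum_{C\ni x}q_C(-\phi)=\rho(\phi)\sum_x\kappa_x\phi_x^- .
\]
The second equality is Lemma~\ref{L:refl}. Adding a constant to $\phi$ does not change its gradients, so
\[
\frac{d}{ds}\rho(\phi+s)=-\rho(\phi+s)\sum_x\kappa_x(\phi_x+s)=(j-k\rho)(\phi+s).
\]
Integrating this equation gives
\[
\rho(\phi+t)=\rho(\phi)e^{-\int_0^tk(\phi+u)du}+\int_0^tj(\phi+s)e^{-\int_s^tk(\phi+u)du}\,ds .
\]
Let $S_t$ be the semigroup of the growth killed at rate $k$. The last display says that $\widehat\pi=\widehat\pi S_t+\int_0^t\widehat\pi JS_{t-s}\,ds$ for all $t$. Substitute this identity into itself $n$ times and discard the remainder. We find that $\widehat\pi$ dominates the law at time $t$ of the process started from $\widehat\pi$, restricted to the event of at most $n$ fires. There is no explosion, so $\widehat\pi$ dominates the whole law at time $t$. Both are probability measures, hence they are equal.

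In the stationary process, if $\phi_x,\phi_y>s$, then neither end of $e=\{x,y\}$ has burnt during the last $s$ units of time. So $m_e>s$ if and only if $2\lambda_e(\phi_x-s)^+(\phi_y-s)^+>\xi_e$. Comparing with \eqref{bridge} gives \eqref{ages}. Finally, the rate of fires that start at $y$ and burn $x$, weighted by $f(\phi_x)$, is $\kappa_y$ times the left side of \eqref{signs}. This is \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
1) Let $W(a)=e^a$ for $a\geq0$ and $W(a)=e^{-a/2}$ for $a<0$. A fire at $x$ decreases $W(\phi_x)$, and such fires occur at rate at least $\kappa_x\phi_x^+$. So the drift of $W(\phi_x)$ at height $a$ is at most $e^a-\kappa_xa(e^a-e^{a/2})$ if $a\geq0$, and equals $-W(a)/2$ if $a<0$. In both cases it is at most $c-W(a)/2$. Hence $\limsup_t\E[W(\phi_x(t))]\leq2c$.

It follows that there are $\delta_M\to0$ such that $\pi_\G$, and $P_t(\eta,\cdot)$ for large $t$, give mass at most $\delta_M$ to $\{\max|\phi|>M\}$. Let $d_t$ be the total variation distance between these two laws, which is non-increasing in $t$. The positive and negative parts of their difference each give mass at least $d_t-\delta_M$ to $\{\max|\phi|\leq M\}$. Lemma~\ref{L:doeb} then gives $d_{t+t_0}\leq d_t-\eps(d_t-\delta_M)^+$ for large $t$. So $\lim_td_t\leq\delta_M$ for every $M$.

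\smallskip
2) Write $\pi=\pi_{L,\kappa}$, $\mu_t=\mu_LP_t$ and $\bar\mu=\frac1T\int_0^T\mu_t\,dt$. Constants do not depend on $L$, $T$ or $t$.

\emph{Step 1: tightness.} We have $H(\mu_t|\pi)\leq h_0L^d$ for all $t$. The covariance operator of $\phi$ under $\pi$ is at most $1/\kappa$. So \eqref{ent} with $X=\frac\kappa4\sum_x\phi_x^2$ gives $\mu_t[\phi_0^2]\leq c$.

Under $\pi$, the density of a height given all the others is bounded. For an interval $I$ of length $\delta<1$, the indicators $1_{\{\phi_x\in I\}}$ are therefore dominated by i.i.d.\ Bernoulli variables of mean at most $c\delta$. Taking $X=\log(1/\delta)\sum_x1_{\{\phi_x\in I\}}$ in \eqref{ent} gives $\mu_t(\phi_0\in I)\leq c/\log(1/\delta)$.

The laws $\bar\mu$ are thus tight. Let $\mu$ be a limit along some $L_n,T_n\to\infty$. It is translation-invariant, and $\phi_0$ has finite variance and no atoms under $\mu$. In particular, open edges have positive heights at both ends. We must show that $\mu=\pi_\kappa$.

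\emph{Step 2: clusters are finite.} The origin burns at rate $\kappa\sum_{y\in C_0}\phi_y$, and its height then drops by $2\phi_0$. Hence
\[
\mu_T[\phi_0]-\mu_0[\phi_0]=T-2\kappa T\,\bar\mu\Big[\phi_0^+\sum_{y\in C_0}\phi_y^+\Big].
\]
The left side is bounded and the last integrand is lower semicontinuous. So $\mu$-a.s.\ the heights are summable on every cluster. Each cluster therefore has finitely many vertices of maximal height. Let every tree send a unit mass, split equally among these vertices of its cluster. The mass-transport principle shows that there is no infinite cluster.

\emph{Step 3: invariance under resampling.} Fix $D$, $M$ and a continuous local function $F$ with $|F|\leq1$. By Jensen's inequality and Proposition~\ref{P:ent},
\[
cL^d\,\bar\mu[RF-F]^2\leq\frac1T\int_0^T\big(H(\mu_t|\pi)-H(\mu_{t+t_0}|\pi)\big)\,dt\leq\frac{t_0h_0L^d}T .
\]
The function $RF$ is bounded and local, and it is continuous unless some height in $\overline D$ equals $\pm M$. This exceptional set is $\mu$-null. So $\mu R_{D,M}=\mu$ for all $D$ and $M$. Equivalently, under $\mu$, given $B$ and the other coordinates, $\eta_D$ has the density \eqref{gamma}.

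\emph{Step 4: identification.} Fix $x\in\Z^d$, and let $\eta^x$ be the state with $\phi_x$ and the edges at $x$ deleted. Let $D(\eta^x)$ consist of $x$, its neighbours, and all vertices joined to these neighbours by open edges of $\eta^x$. This set is finite by Step~2. Whatever the deleted variables are, every edge leaving $D(\eta^x)$ is closed.

Apply Step~3 on each of the countably many $\eta^x$-measurable events $\{D(\eta^x)=D\}$, and let $M\to\infty$. We find that, given $\eta^x$, the variables $(\phi_x,(\omega_e)_{e\ni x})$ have density proportional to $e^{-\kappa\phi_x^2/2}\prod_{e\ni x}w_e$.

In particular, each edge is open with probability $p_e(\phi)$ given everything else. So the edges are independent given $\phi$, as in \eqref{pi}. Summing over the edges at $x$ shows that $\phi_x$, given the other heights, has the same Gaussian law as under $\pi_\kappa$. Put $(A\phi)_x=\kappa\phi_x+\lambda\sum_{y\sim x}(\phi_x-\phi_y)$. For finitely supported $f$ and $t\in\R$, integration by parts in $\phi_x$ gives
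\[
\mu\big[(A\phi)_xe^{it\langle f,\phi\rangle}\big]=itf_x\,\mu\big[e^{it\langle f,\phi\rangle}\big].
\]
Multiply by $(A^{-1}f)_x$, which decays exponentially, and sum over $x$. The characteristic function $\Phi$ of $\langle f,\phi\rangle$ then satisfies $\Phi'(t)=-t\langle f,A^{-1}f\rangle\Phi(t)$. So $\phi$ is centered Gaussian with covariance $A^{-1}$, and $\mu=\pi_\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{T:inf} and \ref{T:csbp}}\label{s:pf2}

\begin{proof}[Proof of Theorem~\ref{T:inf}]
Let $(\phi^n,\omega^n)$ be the stationary forest fire on $\G_n$, with clocks $N_e^n$. Let $\mathcal B_x^n$ be its point process of births at $x$. It is unbounded in both directions by stationarity, and it determines $\phi_x^n$.

\emph{Step 1: the limit.} By \eqref{rate}, the mean number of gaps of $\mathcal B_x^n$ that meet $[-T,T]$ and have half-length in a set $A$ is
\[
\int_A(2T+2a)\,\frac{a\,e^{-a^2/(2g_n(x,x))}}{\sqrt{2\pi}\,g_n(x,x)^{3/2}}\,da .
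\]
This is bounded in $n$. It is also uniformly small for $A=(0,\delta)\cup(1/\delta,\infty)$ with small $\delta$. So the $\mathcal B_x^n$ are tight, and their limits are simple and unbounded in both directions.

Pass to a subsequence and use Skorokhod's representation. We may then assume that a.s.\ $\mathcal B_x^n\to\mathcal B_x$ and $N_e^n\to N_e$ vaguely for all $x$ and $e$, where the clocks are viewed as point measures on $\R\times[0,\infty)$. Define the fires at $x$ as the midpoints of the gaps of $\mathcal B_x$, and define $\phi_x$ accordingly. Births and fires then converge one by one. Moreover $\phi_x^n(t_n)\to\phi_x(t)$ whenever $t_n\to t$ and $t$ is not a fire time of $x$.

Declare $e=\{x,y\}$ open at time $t$ if $\phi_x(t),\phi_y(t)>0$ and, since the later of the last births at $x$ and $y$, the clock $N_e$ has had a point $(s,u)$ with $u<r_e(\phi(s-))$. The same description holds for $\omega^n$. The limit is stationary and satisfies 2). A fixed time is a.s.\ not a fire time, so the independence in 1) passes to the limit.

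\emph{Step 2: no coincidences.} We claim that a.s.
\begin{equation}\label{nocoin}
\text{no clock has a point $(s,u)$ with $s$ a birth or fire time of some site, or with $u=r_e(\phi(s-))$.}
\end{equation}
The sets $\{(s,u):\phi_x(s-)=0\}$ and $\{(s,u):u=r_e(\phi(s-))\}$ are predictable and Lebesgue-null. By 1), they contain no point of $N_e$.

It remains to treat fires. Fix $x$, $e$ and $M$. Let $h(\eta)$ be the probability that $x$ burns before time $\delta$ in $\G_n$, starting from $\eta$. By \eqref{rate}, $\pi_{\G_n}[h]\leq c\delta$. When $p_e(\phi)>0$, let $\eta^e$ be $\eta$ with $e$ opened. By \eqref{pi}, for $\theta>0$,
\[
\pi_{\G_n}\big[h(\eta^e);\,p_e\geq\theta\big]=\pi_{\G_n}\big[h\,\omega_e/p_e;\,p_e\geq\theta\big]\leq c\delta/\theta .
\]
Consider the points of $N_e^n$ in $[0,1]\times(0,M]$ that lie within time $\delta$ of a fire at $x$. The process before such a point is stationary, and just after it the state is $\eta$ or $\eta^e$. By the compensation formula and the Markov property, their mean number is at most
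\[
M\big(2c\delta+c\delta/\theta+\pi_{\G_n}(0<p_e<\theta)\big).
\]
Let $n\to\infty$, then $\delta\to0$, then $\theta\to0$. Fatou's lemma and stationarity complete the proof of \eqref{nocoin}.

Call a time \emph{regular} if it is not a birth time, a fire time or the time of a clock point. All but countably many times are regular, and a fixed time is a.s.\ regular. By \eqref{nocoin}, at every regular time the heights, the edge states and the edge ages all converge. This gives the convergence of finite-dimensional distributions. Since $g_n\to g$, it also gives \eqref{ages}.

\emph{Step 3: fires follow open edges.} Suppose that $e=\{x,y\}$ is open in $\omega(t-)$ and that $x$ burns at time $t$. Choose a regular $t'<t$ such that $e$ is open throughout $[t',t)$. For large $n$, the edge $e$ is open in $\omega^n(t')$. So in $\G_n$ the first fires at $x$ and at $y$ after $t'$ are simultaneous. Passing to the limit, $y$ burns at time $t$.

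Consequently, an open path from $x$ stays open until $x$ burns. In other words, the cluster of $x$ can only grow between fires at $x$.

\emph{Step 4: finite clusters do not burn.} Suppose that $x$ burns at time $t$ and that its cluster $C$ in $\omega(t-)$ is finite. Let $M$ exceed the linking rates of the edges leaving $C$ during $[t-1,t+1]$, in the limit and for all large $n$. By \eqref{nocoin}, we can find regular times $t'<t<t''$ in this interval with two properties: these edges are closed at time $t'$, and their clocks have no point in $[t',t'']\times[0,M]$.

For large $n$ both properties also hold in $\G_n$, and $x$ burns there during $(t',t'')$. That fire must have been started by lightning in $C$. But for a fixed finite set and a fixed bounded interval, the mean number of strikes tends to $0$, because $\kappa^n\to0$. By Fatou's lemma, a.s.\ there is no such strike for infinitely many $n$. It suffices to consider countably many sets and intervals, so we have a contradiction.

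\emph{Step 5: infinite clusters burn at once.} By (Sign) and \eqref{ages}, a.s.\ all clusters are finite at all rational times. If the cluster of $x$ in $\omega(t)$ were infinite, it would stay so until the next fire at $x$, by Step~3. That interval contains a rational time. Hence $\omega(t)$ never has an infinite cluster.

Finally, suppose that the cluster of $x$ in $\omega(t-)$ is infinite and that $x$ does not burn at time $t$. By Step~3 none of its vertices burns at time $t$. It is then infinite in $\omega(t)$, which we have just excluded. Together with Step~4, this proves 3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:csbp}]
The capacity $Y_0$ is a.s.\ finite by \cite[Theorem~1.1]{DPR}. So it suffices to take $F(t,z)=f(t)\prod_ie^{-a_i^2z_i/2}$, where $a_i>0$ and $f$ is bounded and vanishes on $(-\infty,s_k]$. The restriction $\tau>t$ in \eqref{life} is then automatic. We argue by induction on $k$.

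For $k=0$, the left side of \eqref{life} equals, by \eqref{isom},
\[
\E[f(\phi_x-a_0)]=\frac1{\sqrt{2\pi g(x,x)}}\int_0^\infty f(t)e^{-(t+a_0)^2/(2g(x,x))}\,dt .
\]
By \eqref{csbp}, this is the right side.

For $k\geq1$, let
\[
G(\psi)=f(\psi(x)+s_1)\prod_{i=1}^k\exp\big(-a_i^2\,\cp(\ell_{s_i-s_1}\psi)/2\big).
\]
Then $G(0)=0$. Applying \eqref{isom} to $G\circ\ell_{s_1}$ and then to $G$, we see that the left side of \eqref{life} is
\[
\E\big[G(\ell_{s_1}\chi)e^{-a_0^2\cp(\chi)/2}\big]=\E\big[G(\ell_{s_1+a_0}\chi)\big]=\E\big[G(\chi)e^{-(a_0+s_1)^2\cp(\chi)/2}\big].
\]
This is the left side of \eqref{life} for the $k$ times $s_i-s_1$, $1\leq i\leq k$, with $f(\cdot+s_1)$ in place of $f$ and $a_1^2+(a_0+s_1)^2$ in place of $a_1^2$. On the right side, apply \eqref{csbp} at time $t-s_1$ and take $t-s_1$ as the new variable of integration. This makes exactly the same replacements, and completes the induction.
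\end{proof}

\begin{Rk}
\begin{enumerate}
\item Stationarity does not depend on the rates being linear. Let $U,W$ be even functions that are $C^1$ and non-decreasing on $[0,\infty)$. Let trees link at rate $2U'(\phi_x+\phi_y)$ and be struck at rate $W'(\phi_x)$. For an edge between two trees, replace $2\lambda_e\phi_x\phi_y$ in \eqref{thr} by $U(\phi_x+\phi_y)-U(\phi_x-\phi_y)$. Both factors in the proof of Lemma~\ref{L:refl} then become $e^{-U(b+|\phi_y|)}$. The same argument shows that heights with density proportional to $\exp(-\sum U(\phi_x-\phi_y)-\sum W(\phi_x))$ are stationary, whenever this function is integrable.
\item For $d\leq2$, the variance of $\phi_0$ under $\pi_\kappa$ diverges as $\kappa\downarrow0$. The assumption $d\geq3$ in Theorem~\ref{T:main} is therefore necessary.
\item We do not know whether the limit in Theorem~\ref{T:inf} is unique, or whether it is a function of the initial state and the clocks. It would also be interesting to combine Theorem~\ref{T:csbp} with the static scaling limit of \cite{CD3}, in order to construct a continuum forest fire for $d=3,4,5$.
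\end{enumerate}
\end{Rk}

\begin{thebibliography}{99}\small
\bibitem{ADKS} D.~Ahlberg, H.~Duminil-Copin, G.~Kozma and V.~Sidoravicius. Seven-dimensional forest fires. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 51, 2015.
\bibitem{Al} D.~Aldous. The percolation process on a tree where infinite clusters are frozen. \emph{Math. Proc. Cambridge Philos. Soc.} 128, 2000.
\bibitem{BB} J.~van den Berg and R.~Brouwer. Self-destructive percolation. \emph{Random Structures Algorithms} 24, 2004.
\bibitem{BFR} J.~Bierkens, P.~Fearnhead and G.~Roberts. The zig-zag process and super-efficient sampling for Bayesian analysis of big data. \emph{Ann. Statist.} 47, 2019.
\bibitem{BF} X.~Bressaud and N.~Fournier. Asymptotics of one-dimensional forest fire processes. \emph{Ann. Probab.} 38, 2010.
\bibitem{CD1} Z.~Cai and J.~Ding. One-arm exponent of critical level-set for metric graph Gaussian free field in high dimensions. arXiv:2307.04434.
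\bibitem{CD2} Z.~Cai and J.~Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397.
\bibitem{CD3} Z.~Cai and J.~Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.
\bibitem{CFT} E.~Crane, N.~Freeman and B.~T\'oth. Cluster growth in the dynamical Erd\H{o}s--R\'enyi process with forest fires. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. \emph{Probab. Theory Related Fields} 183, 2022.
\bibitem{DPR2} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Cluster volumes for the Gaussian free field on metric graphs. arXiv:2412.06772.
\bibitem{DS} B.~Drossel and F.~Schwabl. Self-organized critical forest-fire model. \emph{Phys. Rev. Lett.} 69, 1992.
\bibitem{EHMPS} H.~G.~Evertz, M.~Hasenbusch, M.~Marcu, K.~Pinn and S.~Solomon. Stochastic cluster algorithms for discrete Gaussian (SOS) models. \emph{Phys. Lett. B} 254, 1991.
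\bibitem{Ho} R.~Holley. Free energy in a Markovian model of a lattice spin system. \emph{Comm. Math. Phys.} 23, 1971.
\bibitem{KMS} D.~Kiss, I.~Manolescu and V.~Sidoravicius. Planar lattices do not recover from forest fires. \emph{Ann. Probab.} 43, 2015.
\bibitem{Lu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44, 2016.
\bibitem{LW1} T.~Lupu and W.~Werner. A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field. \emph{Electron. Commun. Probab.} 21, 2016.
\bibitem{LW2} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields} 171, 2018.
\bibitem{MKK} M.~Michel, S.~C.~Kapfer and W.~Krauth. Generalized event-chain Monte Carlo. \emph{J. Chem. Phys.} 140, 2014.
\bibitem{RT} B.~R\'ath and B.~T\'oth. Erd\H{o}s--R\'enyi random graphs $+$ forest fires $=$ self-organized criticality. \emph{Electron. J. Probab.} 14, 2009.
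\bibitem{WY} W.~Wu and S.~Yang. A new proof for $\theta(p_c)=0$. arXiv:2612.32129.
\end{thebibliography}
\end{document}
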